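\documentclass[a4paper,11pt]{article}
\usepackage{mathpazo,fullpage,amsmath,amssymb,amsthm,multirow,xspace,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\hub}{$p$-$\mathsf{hub\ center}$\xspace}
\newcommand{\shub}{$\mathsf{star}$ $p$-$\mathsf{hub\ center}$\xspace}
\newcommand{\NP}{$\mathsf{NP}$\xspace}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\title{\textbf{On Approximability of Hub Center Problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In a hub network, every trip goes from its origin to a hub, then to a second hub, and then to its destination. The single allocation \hub problem asks to place $p$ hubs in a metric space, and to attach every point to one of them, so that the longest trip is as short as possible. In the \shub problem, the hubs communicate through a given root.

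Both problems have had $5/3$-approximation algorithms since 2016, without matching lower bounds. We show that these algorithms are optimal, and we also bound the approximability of the classical model in which travel between hubs is discounted by a factor $\alpha\in[0,1]$. It is \NP-hard to approximate:
\begin{itemize}
\item \hub without discount within any factor below $5/3$.
\item \shub within any factor below $5/3$; the previous bound was $3/2$.
\item \hub with discount $\alpha$ within any factor below $(4+\alpha)/(2+\alpha^2)$. We complement this with an algorithm whose ratio is at most $9/4$ for every $\alpha$.
\end{itemize}
The last lower bound exceeds $2$ when $0<\alpha<1/2$. In that range, the factor $2$ achievable for $k$-center, which is the case $\alpha=0$, is out of reach.
\end{abstract}

\section{Introduction}

Airlines, parcel services and communication networks rarely link every pair of sites directly. They select a few \emph{hubs}, link the hubs to each other, and attach each remaining site to one hub. When the service promises a delivery time, the quantity to minimize is the length of the worst trip. This is the single allocation \hub problem, which goes back to O'Kelly and Miller~\cite{OM91} and Campbell~\cite{C94}. A trip from $u$ to $v$ through their hubs $h$ and $h'$ costs
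\[
d(u,h)+\alpha\cdot d(h,h')+d(h',v),
\]
where the \emph{discount} $\alpha\in[0,1]$ models faster travel between hubs. In the \shub problem of Yaman and Elloumi~\cite{YE12}, the hubs are linked to a given root instead of to each other, and there is no discount. Formal definitions appear in Section~\ref{sec:prelim}.

Both problems are \NP-hard~\cite{KT00,EHJKW09,L13}. For \shub, Liang~\cite{L13} gave a $3.5$-approximation and ruled out factors below $5/4$. Chen, Cheng, Hsieh, Hung, Lee and Wu~\cite{CCH16a} improved these bounds to $5/3$ and $3/2$. For \hub with $\alpha=1$, the same authors~\cite{CCH16b} gave a $5/3$-approximation and ruled out factors below $4/3$. Later work treated relaxed triangle inequalities~\cite{CCH18,CHHK22} and sharpened the hardness of single allocation problems~\cite{WCC21}. To our knowledge, no lower bound above $3/2$ was known for either problem in metric spaces.\footnote{We were unable to consult~\cite{WCC21} directly, so we do not quote its constants. None of our proofs depends on it.} This leaves the following question.

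\begin{center}
\textit{Is $5/3$ the best ratio achievable in polynomial time\\ for \hub and for \shub?}
\end{center}

Less is known in the presence of a discount. At $\alpha=0$ the problem is $k$-center, whose threshold is exactly $2$~\cite{HN79,G85,HS85}. At $\alpha=1$ a ratio of $5/3$ is achievable. One might expect every intermediate discount to admit a ratio of $2$ as well, although running a $k$-center algorithm only guarantees $3$ by the direct analysis.

\begin{center}
\textit{Does \hub admit a $2$-approximation for every discount?}
\end{center}

\paragraph{Technical Barriers.}
The natural reduction starts from Set Cover. Take several copies of a set system, put each set at distance $1$ from its elements, and put any two sets at distance at most $\Lambda$. For $\alpha=1$, a small cover should give a network of cost $2+\Lambda$, and an uncovered element should be at distance $3$ from the hubs.

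However, the sets are themselves points of the instance, and they too need nearby hubs. The obvious remedy is to give each copy a helper hub adjacent to all of its sets. The helper is then within distance $2$ of every element, so the helpers alone give a network of cost $4+\Lambda$, whether or not a small cover exists. A single hub gives cost $2+2\Lambda$. The gap is therefore at most
\[
\max_{\Lambda}\ \frac{\min\{4+\Lambda,\ 2+2\Lambda\}}{2+\Lambda}=\frac32 .
\]
To go further, the hubs that serve the sets must be hard to find as well.

\subsection{Our Results}

We answer the first question positively and the second negatively. Table~\ref{table} summarizes the bounds.

\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.35}
\resizebox{\linewidth}{!}{
\begin{tabular}{|c|c|c|c|c|}\hline
Problem & \hub, $\alpha=1$ & \shub & \hub, worst $\alpha$ & \\ \hline
\multirow{2}{*}{Hardness} & $4/3$ \cite{CCH16b}; see also \cite{WCC21} & $3/2$ \cite{CCH16a} & $2$ \cite{HN79} & {\footnotesize Previous}\\
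 & $\mathbf{5/3}$ & $\mathbf{5/3}$ & $\mathbf{2.06}$ & {\footnotesize This paper}\\ \hline
Algorithms & $5/3$ \cite{CCH16b} & $5/3$ \cite{CCH16a} & $\mathbf{9/4}$ (this paper) & \\ \hline
\end{tabular}}
\caption{Approximability of hub center problems in general metrics.}\label{table}
\end{table}

\subsubsection{Tight Inapproximability without Discount}

\begin{theorem}[Informal statement of Theorem~\ref{thm:hub} for $\alpha=1$, and of Theorem~\ref{thm:star}]\label{thm:intro1}
For both \hub with $\alpha=1$ and \shub, it is \NP-hard to distinguish between the following two cases:
\begin{itemize}
\item \textbf{\emph{Completeness}}: The optimum is at most $6$.
\item \textbf{\emph{Soundness}}: The optimum is at least $10$.
\end{itemize}
\end{theorem}

Together with the algorithms of~\cite{CCH16a,CCH16b}, this shows that the approximation threshold of both problems is exactly $5/3$, unless $\mathsf{P}=\mathsf{NP}$. The soundness survives even if a small constant fraction of extra hubs is allowed.

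The proof stacks two covering problems. The lower one is vertex cover in hypergraphs, where it is hard to tell whether a tiny fraction of the vertices suffices or nearly all are needed~\cite{DGKR05}. The upper one is vertex cover in bounded degree graphs, and it takes over the job of the helper. In the soundness case, the upper problem leaves a constant fraction of the hypergraph's vertices unserved. That fraction must contain an entire hyperedge, which is then far from every useful hub.

Stacking covering instances in this way is an idea of Chuzhoy, Guha, Halperin, Khanna, Kortsarz, Krauthgamer and Naor~\cite{CGH05}. They used it for asymmetric $k$-center and for the factor $3$ hardness of $k$-center with forbidden centers. Our Theorem~\ref{thm:dom} is a version of the latter result, and we prove it in the form that we need. In a hub problem no location is forbidden, so we must also make the unwanted locations expensive. We do this by spacing many copies of the instance at a carefully chosen distance. A hub in an unwanted location then lengthens every trip to another copy.

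\subsubsection{Results for General Discounts}

\begin{theorem}[Informal statement of Theorems~\ref{thm:hub} and~\ref{thm:alg}]\label{thm:intro2}
For every rational $\alpha\in[0,1]$, it is \NP-hard to approximate \hub within any factor below $\frac{4+\alpha}{2+\alpha^2}$. On the other hand, there is a polynomial time algorithm with ratio
\[
\rho(\alpha):=\min\left\{\frac{4}{2-\alpha+\alpha^2},\ \frac{4(4+\alpha)}{7+\alpha+3\alpha^2+\alpha^3}\right\}\ \le\ \frac94 .
\]
\end{theorem}

The two bounds coincide at $\alpha=0$ and at $\alpha=1$. At $\alpha=1/4$ the lower bound is $68/33>2.06$, so the approximability is not monotone in the discount. For $0<\alpha<1$ our bounds do not meet, and we leave the exact threshold in that range open.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} defines the problems and states the two hardness results from which we start. Section~\ref{sec:dom} builds the stacked covering instance. Section~\ref{sec:star} derives the lower bound for \shub. Section~\ref{sec:hub} derives the lower bound for \hub and ends with the algorithm.

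\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations.} We write $\dist_G$ for the shortest path distance in an unweighted graph $G$, and $\tau(\cdot)$ for the size of a minimum vertex cover of a graph or hypergraph. A set $K$ \emph{dominates} $G$ if every vertex is in $K$ or adjacent to a vertex of $K$.

\paragraph{Hub Objectives.} An \emph{allocation} on a finite metric space $(V,d)$ is a map $\sigma:V\to V$ with $\sigma(\sigma(v))=\sigma(v)$ for all $v$. The points of $\sigma(V)$ are its \emph{hubs}, and the points allocated to one hub form a \emph{cluster}. Given $p$ and $\alpha$, the \hub problem asks for an allocation with $p$ hubs that minimizes
\[
\max_{u,v\in V}\ \Big(d(u,\sigma(u))+\alpha\, d(\sigma(u),\sigma(v))+d(\sigma(v),v)\Big).
\]
By the triangle inequality, turning a non-hub into a hub of its own never increases this cost. It therefore suffices to find an allocation with at most $p$ hubs. Some authors take the maximum over distinct $u,v$ only. Our lower bounds hold under both conventions.

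In \shub we are also given a root $c\in V$. A solution is an allocation on $V\setminus\{c\}$ with exactly $p$ hubs. It defines a spanning tree in which each hub is joined to $c$ and each non-hub is joined to its hub. Edge lengths are given by $d$, and the cost is the diameter of the tree.

\paragraph{Covering Problems.} We use the following two theorems. Both are proved by polynomial time many-one reductions from SAT.

\begin{theorem}[\cite{PY91,ALMSS98}]\label{thm:vc}
There are constants $\Delta\in\mathbb{N}$ and $\delta\in(0,1]$ such that, given a graph $F$ of maximum degree at most $\Delta$ and an integer $\ell$, it is \NP-hard to distinguish $\tau(F)\le\ell$ from $\tau(F)>(1+\delta)\ell$.
\end{theorem}

\begin{theorem}[Dinur, Guruswami, Khot and Regev~\cite{DGKR05}]\label{thm:hvc}
For every $\eta>0$ there is an integer $q\geq 3$ such that, given a $q$-uniform hypergraph $\Gamma$ on $m$ vertices, it is \NP-hard to distinguish $\tau(\Gamma)\le\eta m$ from $\tau(\Gamma)>(1-\eta)m$.
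\end{theorem}

In~\cite{DGKR05} the vertices carry weights $w(v)$ summing to $1$, and the gap is $\frac1{q-1}+\varepsilon$ versus $1-\varepsilon$, for any $q\ge3$ and $\varepsilon>0$. To remove the weights from an $n$-vertex instance, replace each vertex $v$ by $\lfloor n\,w(v)/\varepsilon\rfloor+1$ copies, and each hyperedge by all of its transversals. A set of copies is independent exactly when the set of its originals is, so the relative size of a minimum cover changes by $O(\varepsilon)$.

\section{Hardness of Domination with Forbidden Vertices}\label{sec:dom}

In the following theorem, $A$ should be thought of as the set of intended hub locations. A vertex of $U$ may be selected, but it then takes care of itself only.

\begin{theorem}\label{thm:dom}
There is a constant $\gamma\in(0,1]$ for which the following holds. The input is an integer $k$ and a graph $G$ on $A\,\dot\cup\,U$, where $U$ is an independent set and every vertex of $U$ has a neighbor. It is \NP-hard to distinguish between the following two cases:
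\begin{itemize}
\item \textbf{\emph{Completeness}}: Some $K\subseteq A$ with $|K|=k$ dominates $G$.
\item \textbf{\emph{Soundness}}: For every $K\subseteq A\cup U$ with $|K|\le(1+\gamma)k$, there is a vertex $u\in U\setminus K$ such that $\dist_G(u,a)\ge3$ for all $a\in K\cap A$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Delta$ and $\delta$ be as in Theorem~\ref{thm:vc}, and put $\eta:=\delta/(8\Delta)$ and $\gamma:=\delta/4$. Apply the reductions of Theorems~\ref{thm:vc} and~\ref{thm:hvc} to the same formula. We obtain $(F,\ell)$ and $\Gamma$, which are both in the first case or both in the second. We may assume that $1\le|E(F)|\le\Delta\ell$ and $\ell\le|V(F)|$, since otherwise the instance $(F,\ell)$ is trivial to decide.

\paragraph{Construction.}
Both gaps, and the assumptions just made, are preserved under taking disjoint copies, with $\ell$ scaled accordingly. Take $\lceil8/\delta\rceil\cdot|V(\Gamma)|$ copies of $F$ and $\lceil8/\delta\rceil\cdot|E(F)|$ copies of $\Gamma$. After this step $\ell\ge8/\delta$, and the number of edges of $F$ equals the number of vertices of $\Gamma$. Identify these two sets arbitrarily, and write
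\[
F=(W,X),\qquad \Gamma=(X,U),\qquad m:=|X|\le\Delta\ell .
\]
Let $z$ be a new vertex and let $A:=\{z\}\cup W\cup X$. The graph $G$ on $A\cup U$ has three kinds of edges:
\begin{itemize}
\item $z$ is adjacent to every $w\in W$;
\item $w\in W$ is adjacent to $x\in X$ if $w$ is an endpoint of $x$ in $F$;
\item $x\in X$ is adjacent to $u\in U$ if $x$ belongs to the hyperedge $u$.
\end{itemize}
Set $k:=1+\ell+\lfloor\eta m\rfloor$. Then $k\le|A|$. Since $\eta m\le\delta\ell/8$ and $1\le\delta\ell/8$, we also have $k\le(1+\delta/4)\ell$.

\paragraph{Completeness.}
Take $z$, a minimum vertex cover of $F$, and a minimum vertex cover of $\Gamma$. These dominate $\{z\}\cup W$, $X$ and $U$, respectively. They lie in $A$ and number at most $k$. Add further vertices of $A$ until there are exactly $k$.

\paragraph{Soundness.}
Suppose that $|K|\le(1+\gamma)k$, and that every $u\in U$ is in $K$ or within distance $2$ of $K\cap A$. Form a set $W'\subseteq W$ with $|W'|\le|K|$ as follows. Keep each vertex of $K\cap W$. For each $x\in K\cap X$, take an endpoint of $x$. For each $u\in K\cap U$, take an endpoint of some $x\in u$. Let $X'$ be the set of edges of $F$ that have an endpoint in $W'$.

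We claim that $X'$ is a vertex cover of $\Gamma$. Fix $u\in U$. If $u\in K$, then $u$ meets $X'$ by construction. Otherwise, the only vertices of $A$ within distance $2$ of $u$ are the elements $x\in u$ and their endpoints. One of them is in $K$, and the corresponding $x$ lies in $X'$.

Hence $|X'|>(1-\eta)m$. Adding to $W'$ one endpoint of each edge outside $X'$ gives a vertex cover of $F$, so
\[
\tau(F)\ \le\ (1+\gamma)k+\eta m\ \le\ \Big(1+\frac\delta4\Big)^2\ell+\frac{\delta}{8}\,\ell\ \le\ (1+\delta)\ell .
\]
This contradicts $\tau(F)>(1+\delta)\ell$.
\end{proof}

Both of our reductions use the same disjoint union. Given $(G,k)$ as in Theorem~\ref{thm:dom}, let $N:=\lceil12/\gamma\rceil$, let $G_1,\dots,G_N$ be disjoint copies of $G$, and put $p:=Nk$. The copy $G_i$ has vertex set $A_i\cup U_i$. For a vertex $v$ of any copy, let $e(v):=1$ if $v\in\bigcup_iU_i$, and $e(v):=0$ otherwise.

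\begin{claim}\label{cl:three}
Suppose that $(G,k)$ is in the soundness case. Let $\sigma$ be an allocation on the union of the copies with at most $(1+\gamma/2)p$ hubs. Then there are three non-hubs in $\bigcup_i U_i$, lying in three different copies, with the following property. If $u\in U_i$ is one of them and $\sigma(u)$ lies in $G_i$, then
\begin{equation}\label{eq:witness}
\dist_{G_i}(u,\sigma(u))\ \ge\ 3-e(\sigma(u)).
\end{equation}
\end{claim}

\begin{proof}
The number of copies containing more than $(1+\gamma)k$ hubs is at most
\[
\frac{1+\gamma/2}{1+\gamma}\cdot N\ \le\ N-\frac{\gamma N}{4}\ \le\ N-3 .
\]
Choose three other copies. In each of them, apply the soundness of Theorem~\ref{thm:dom} to the hubs in that copy, and let $u\in U_i$ be the resulting non-hub. If $\sigma(u)\in A_i$, its distance from $u$ is at least $3$. If $\sigma(u)\in U_i$, its distance is at least $2$, because $\sigma(u)\ne u$ and $U_i$ is independent.
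\end{proof}

We call these three vertices the \emph{witnesses} of $\sigma$.

\section{Inapproximability of Star $p$-Hub Center}\label{sec:star}

\begin{theorem}\label{thm:star}
Let $\gamma$ be the constant of Theorem~\ref{thm:dom}. Given an instance of \shub, it is \NP-hard to distinguish between the following two cases:
\begin{itemize}
\item \textbf{\emph{Completeness}}: Some solution with exactly $p$ hubs has cost at most $6$.
\item \textbf{\emph{Soundness}}: Every solution with at most $(1+\gamma/2)p$ hubs has cost at least $10$.
\end{itemize}
\end{theorem}

\begin{proof}
We reduce from Theorem~\ref{thm:dom}.

\paragraph{Construction.}
Give every edge of $G_1,\dots,G_N$ length $1$. Add a root $c$, and join it to every vertex of $\bigcup_iA_i$ by an edge of length $2$. Let $d$ be the shortest path metric. Then $d(c,v)=2+e(v)$ for every $v\neq c$.

\paragraph{Completeness.}
Open the $k$ dominating vertices in every copy, and allocate each other vertex to an adjacent hub. Every vertex has depth at most $2+1$ in the resulting tree, so the diameter is at most $6$.

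\paragraph{Soundness.}
Fix a solution $\sigma$ and its three witnesses. Call a witness $u$ \emph{far} if $d(u,\sigma(u))\ge5$, and \emph{near} otherwise. Two of the witnesses are of the same kind.

If two witnesses are far, then the tree path between them contains the edge from each to its hub. Its length is at least $10$.

Now let $u$ be a near witness. Every path from $u$ through $c$ to another vertex has length at least $3+2=5$. So a shortest path from $u$ to $\sigma(u)$ stays inside the copy of $u$. By~\eqref{eq:witness}, the depth of $u$ in the tree is at least
\[
\big(3-e(\sigma(u))\big)+\big(2+e(\sigma(u))\big)=5 .
\]
Two near witnesses have their hubs in different copies, so the tree path between them passes through $c$. Its length is again at least $10$.
\end{proof}

\section{Inapproximability of Single Allocation $p$-Hub Center}\label{sec:hub}

We now treat all discounts at once. The distance between the copies is
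\[
\Lambda:=\frac{2(1+\alpha)}{2-\alpha}\in[1,4],
\]
which is chosen so that
\begin{equation}\label{eq:balance}
2+2\Lambda\ =\ 2(2+\alpha)+\alpha\Lambda .
\end{equation}
The two sides of~\eqref{eq:balance} are the costs of the two ways to cheat: sending everything to a single hub, and opening hubs in the sets $U_i$.

\begin{theorem}\label{thm:hub}
Let $\gamma$ be the constant of Theorem~\ref{thm:dom}, and let $\alpha\in[0,1]$ be rational. Given an instance of \hub with discount $\alpha$, it is \NP-hard to distinguish between the following two cases:
\begin{itemize}
\item \textbf{\emph{Completeness}}: Some allocation with exactly $p$ hubs has cost at most $2+\alpha\Lambda$.
\item \textbf{\emph{Soundness}}: Every allocation with at most $(1+\gamma/2)p$ hubs has cost at least $2+2\Lambda$.
\end{itemize}
The ratio of these two values is $\frac{4+\alpha}{2+\alpha^2}$. For $\alpha=1$ they are $6$ and $10$.
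\end{theorem}

\begin{proof}
The last two sentences follow from $2+2\Lambda=\frac{8+2\alpha}{2-\alpha}$ and $2+\alpha\Lambda=\frac{4+2\alpha^2}{2-\alpha}$. We again reduce from Theorem~\ref{thm:dom}.

\paragraph{Construction.}
Give every edge of $G_1,\dots,G_N$ length $1$. Join every two vertices of $\bigcup_iA_i$, in the same copy or not, by an additional \emph{long} edge of length $\Lambda$. Let $d$ be the shortest path metric. No long edge is incident to a vertex of $\bigcup_iU_i$. Therefore
\begin{equation}\label{eq:long}
\text{every $v$--$w$ path that uses a long edge has length at least }\Lambda+e(v)+e(w).
\end{equation}

\paragraph{Completeness.}
Open the $k$ dominating vertices in every copy, and allocate each other vertex to an adjacent hub. Every vertex is within distance $1$ of its hub, and any two hubs are within distance $\Lambda$. The cost is at most $2+\alpha\Lambda$.

\paragraph{Soundness.}
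Fix an allocation $\sigma$ and its three witnesses. Call a witness $u$ \emph{far} if $d(u,\sigma(u))\ge1+\Lambda$, and \emph{near} otherwise. If two witnesses are far, the trip between them costs at least $2+2\Lambda$, and we are done. So there are two near witnesses, say $u$ and $u'$.

By~\eqref{eq:long}, a shortest path from $u$ to $h:=\sigma(u)$ uses no long edge. Hence $h$ lies in the copy of $u$, and~\eqref{eq:witness} gives $d(u,h)\ge3-e(h)$. Since $e(h)\in\{0,1\}$ and $\alpha\le1$, we get
\[
d(u,h)+\alpha\,e(h)\ \ge\ 2+\alpha .
\]
The same holds for $u'$ and $h':=\sigma(u')$. The hubs $h$ and $h'$ lie in different copies, so~\eqref{eq:long} gives $d(h,h')\ge\Lambda+e(h)+e(h')$. The trip from $u$ to $u'$ therefore costs at least
\[
\big(d(u,h)+\alpha e(h)\big)+\alpha\Lambda+\big(d(u',h')+\alpha e(h')\big)\ \ge\ 2(2+\alpha)+\alpha\Lambda\ =\ 2+2\Lambda,
\]
where the last step is~\eqref{eq:balance}.
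\end{proof}

\subsection{Approximability}

We finish with the algorithm of Theorem~\ref{thm:intro2}. The algorithms of Chen et al.~\cite{CCH16a,CCH16b} for the undiscounted problems take the better of a solution built around one hub and a greedy clustering. We follow that plan, with two changes needed for $\alpha<1$. The one hub serves only a ball around itself, and each point gets its own greedy radius, as in Plesn\'ik's algorithm for weighted $k$-center~\cite{P87}. For $\alpha=1$ we recover the ratio $5/3$.

\begin{theorem}\label{thm:alg}
There is a deterministic polynomial time $\rho(\alpha)$-approximation algorithm for \hub with discount $\alpha$, where $\rho(\alpha)\le9/4$ is defined in Theorem~\ref{thm:intro2}.
\end{theorem}

We may assume $p<|V|$, so that $\OPT>0$. Fix an optimal allocation $\sigma^*$. For a point $u$, let $s(u)$ be the largest distance from $\sigma^*(u)$ to a point of its cluster. Let $r:=\max_us(u)$, and let $h$ be an optimal hub with $s(h)=r$.

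There are polynomially many candidates for the triple $(\OPT,r,h)$. The algorithm tries all of them, discards any run that is undefined or opens more than $p$ hubs, and returns the cheapest allocation found. We analyze the correct guess, and scale the metric so that $\OPT=1$.

Taking the farthest point in the cluster of $u$ and in the cluster of $v$ shows that
\[
s(u)+\alpha\,d(\sigma^*(u),\sigma^*(v))+s(v)\le1\qquad\text{for all }u,v .
\]
In particular $r\le1/2$. The triangle inequality then gives, for all $u$ and $v$,
\begin{align}
\alpha\,d(u,v)+(1-\alpha)s(u)&\le1,\label{eq:ecc}\\
\alpha\,d(u,h)+(1-\alpha)s(u)&\le1-r.\label{eq:toh}
\end{align}

Given $S\subseteq V$ and $q:S\to\mathbb{R}_{\ge0}$, the procedure $\textsc{Greedy}(S,q)$ repeats the following step until all of $S$ is allocated. It opens a hub at an unallocated point $a\in S$, and allocates to $a$ every unallocated point of $S$ within distance $2q(a)$.

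\begin{fact}\label{fact:greedy}
If $q(u)\ge s(u)$ for all $u\in S$, then the hubs opened by $\textsc{Greedy}(S,q)$ lie in distinct optimal clusters.
\end{fact}
\begin{proof}
The optimal cluster of $a$ lies within distance $2s(a)$ of $a$. So once $a$ is opened, none of its points in $S$ remains unallocated.
\end{proof}

\begin{claim}\label{cl:first}
We can compute an allocation with at most $p$ hubs and cost at most $1+(3+\alpha)r$.
\end{claim}
\begin{proof}
Let $q(u)$ be the largest $x\in[0,r]$ with $\alpha\max_vd(u,v)+(1-\alpha)x\le1$. By~\eqref{eq:ecc}, $q(u)$ exists and is at least $s(u)$. Run $\textsc{Greedy}(V,q)$, which opens at most $p$ hubs by Fact~\ref{fact:greedy}. A trip through hubs $a$ and $b$ with $q(a)\ge q(b)$ costs at most
\[
4q(a)+\alpha\,d(a,b)\ \le\ 4q(a)+1-(1-\alpha)q(a)\ \le\ 1+(3+\alpha)r .\qedhere
\]
\end{proof}

\begin{claim}\label{cl:second}
We can compute an allocation with at most $p$ hubs and cost at most $2R$, where
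\[
R:=\min\Big\{1+\alpha r,\ \frac{2(1-r)}{1+\alpha^2}\Big\}.
\]
\end{claim}
\begin{proof}
Open $h$, and allocate to it the ball $B:=\{v:d(v,h)\le R\}$. Since $r\le1/2$, we have $R\ge r$, so $B$ contains the optimal cluster of $h$. Let $q(u)$ be the largest $x\in[0,r]$ with $\alpha\,d(u,h)+(1-\alpha)x\le1-r$. By~\eqref{eq:toh}, $q(u)$ exists and is at least $s(u)$. Run $\textsc{Greedy}(V\setminus B,q)$, which opens at most $p-1$ further hubs by Fact~\ref{fact:greedy}. Call the resulting allocation $\sigma$.

Define $\varphi(v):=d(v,\sigma(v))+\alpha\,d(\sigma(v),h)$. A trip from $u$ to $v$ costs at most $\varphi(u)+\varphi(v)$, so it suffices to show $\varphi(v)\le R$ for every $v$. This is clear for $v\in B$. Otherwise let $a:=\sigma(v)$ and $t:=d(a,h)>R$. By the definition of $q$,
\[
\varphi(v)\ \le\ 2q(a)+\alpha t\ \le\ 1-r+(1+\alpha)q(a).
\]
If $R=1+\alpha r$, then $q(a)\le r$ gives $\varphi(v)\le R$.

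It remains to treat $R=2(1-r)/(1+\alpha^2)$. For $\alpha=1$, inequality~\eqref{eq:toh} says $t\le1-r=R$, so no such $v$ exists. For $\alpha<1$, we use $(1-\alpha)q(a)\le1-r-\alpha R$ to obtain
\begin{align*}
(1-\alpha)\varphi(v)&\le(1-\alpha)(1-r)+(1+\alpha)(1-r-\alpha R)\\
&=2(1-r)-\alpha(1+\alpha)R\ =\ (1-\alpha)R .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Claims~\ref{cl:first} and~\ref{cl:second}, the cost of the output is at most
\[
\min\Big\{1+(3+\alpha)r,\quad 2+2\alpha r,\quad \frac{4(1-r)}{1+\alpha^2}\Big\}.
\]
The first two expressions are nondecreasing in $r$, and the third is decreasing. So the minimum is at most the value at which the third meets either of the others.

The second and third meet at $r=\frac{1-\alpha}{2-\alpha+\alpha^2}$, with value $\frac4{2-\alpha+\alpha^2}$. The first and third meet at $r=\frac{3-\alpha^2}{7+\alpha+3\alpha^2+\alpha^3}$, with value $\frac{4(4+\alpha)}{7+\alpha+3\alpha^2+\alpha^3}$. Thus the cost is at most $\rho(\alpha)$.

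For $\alpha\le1/3$ we have $2-\alpha+\alpha^2\ge16/9$. For $\alpha\ge1/3$ we have
\[
9(7+\alpha+3\alpha^2+\alpha^3)-16(4+\alpha)=(3\alpha-1)(3\alpha^2+10\alpha+1)\ge0 .
\]
In both cases $\rho(\alpha)\le9/4$.
\end{proof}

\begin{thebibliography}{ALMSS98}

\bibitem[ALMSS98]{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{J. ACM}, 45(3), 1998.

\bibitem[Cam94]{C94}
J.~F. Campbell.
Integer programming formulations of discrete hub location problems.
\emph{European J. Oper. Res.}, 72(2), 1994.

\bibitem[CCH+16a]{CCH16a}
L.-H. Chen, D.-W. Cheng, S.-Y. Hsieh, L.-J. Hung, C.-W. Lee, and B.~Y. Wu.
Approximation algorithms for the star $k$-hub center problem in metric graphs.
In \emph{COCOON}, 2016.

\bibitem[CCH+16b]{CCH16b}
L.-H. Chen, D.-W. Cheng, S.-Y. Hsieh, L.-J. Hung, C.-W. Lee, and B.~Y. Wu.
Approximation algorithms for single allocation $k$-hub center problem.
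In \emph{Workshop on Combinatorial Mathematics and Computation Theory}, 2016.

\bibitem[CCH+18]{CCH18}
L.-H. Chen, D.-W. Cheng, S.-Y. Hsieh, L.-J. Hung, R.~Klasing, C.-W. Lee, and B.~Y. Wu.
Approximability and inapproximability of the star $p$-hub center problem with parameterized triangle inequality.
\emph{J. Comput. Syst. Sci.}, 92, 2018.

\bibitem[CGH+05]{CGH05}
J.~Chuzhoy, S.~Guha, E.~Halperin, S.~Khanna, G.~Kortsarz, R.~Krauthgamer, and J.~Naor.
Asymmetric $k$-center is $\log^*n$-hard to approximate.
\emph{J. ACM}, 52(4), 2005.

\bibitem[CHHK22]{CHHK22}
L.-H. Chen, S.-Y. Hsieh, L.-J. Hung, and R.~Klasing.
On the approximability of the single allocation $p$-hub center problem with parameterized triangle inequality.
\emph{Algorithmica}, 84, 2022.

\bibitem[DGKR05]{DGKR05}
I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev.
A new multilayered PCP and the hardness of hypergraph vertex cover.
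\emph{SIAM J. Comput.}, 34(5), 2005.

\bibitem[EHJ+09]{EHJKW09}
A.~T. Ernst, H.~Hamacher, H.~Jiang, M.~Krishnamoorthy, and G.~Woeginger.
Uncapacitated single and multiple allocation $p$-hub center problems.
\emph{Comput. Oper. Res.}, 36(7):2230--2241, 2009.

\bibitem[Gon85]{G85}
T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoret. Comput. Sci.}, 38:293--306, 1985.

\bibitem[HN79]{HN79}
W.-L. Hsu and G.~L. Nemhauser.
Easy and hard bottleneck location problems.
\emph{Discrete Appl. Math.}, 1(3), 1979.

\bibitem[HS85]{HS85}
D.~S. Hochbaum and D.~B. Shmoys.
A best possible heuristic for the $k$-center problem.
\emph{Math. Oper. Res.}, 10(2):180--184, 1985.

\bibitem[KT00]{KT00}
B.~Y. Kara and B.~\c{C}. Tansel.
On the single-assignment $p$-hub center problem.
\emph{European J. Oper. Res.}, 125(3), 2000.

\bibitem[Lia13]{L13}
H.~Liang.
The hardness and approximation of the star $p$-hub center problem.
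\emph{Oper. Res. Lett.}, 41(2):138--141, 2013.

\bibitem[OM91]{OM91}
M.~E. O'Kelly and H.~J. Miller.
Solution strategies for the single facility minimax hub location problem.
\emph{Papers in Regional Science}, 70, 1991.

\bibitem[Ple87]{P87}
J.~Plesn\'ik.
A heuristic for the $p$-center problem in graphs.
\emph{Discrete Appl. Math.}, 17(3), 1987.

\bibitem[PY91]{PY91}
C.~H. Papadimitriou and M.~Yannakakis.
Optimization, approximation, and complexity classes.
\emph{J. Comput. Syst. Sci.}, 43(3), 1991.

\bibitem[WCC+21]{WCC21}
X.~Wang, G.~Chen, Y.~Chen, G.~Lin, Y.~Wang, and A.~Zhang.
Improved hardness and approximation results for single allocation hub location problems.
\emph{Theoret. Comput. Sci.}, 2021.

\bibitem[YE12]{YE12}
H.~Yaman and S.~Elloumi.
Star $p$-hub center problem and star $p$-hub median problem with bounded path lengths.
\emph{Comput. Oper. Res.}, 39(11):2725--2732, 2012.

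\end{thebibliography}
\end{document}
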